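\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{qst}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bX}{\bar{\mathcal{X}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\conc}{d_{\mathrm{conc}}}
\newcommand{\prok}{d_{\mathrm{P}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lm}{\lambda}
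\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\OD}{ObsDiam}

\title[Homeomorphism types of $\X$ and $\Pi$]{Homeomorphism types of the space of metric measure spaces and of its compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C23, Secondary 57N20, 54C55}
\keywords{metric measure space, box distance, concentration topology, pyramid, absolute retract, Hilbert cube}

\begin{document}

\begin{abstract}
We determine the homeomorphism types of the basic spaces in Gromov's convergence theory of metric measure spaces. The space of pyramids is a Hilbert cube. The space of metric measure spaces is homeomorphic to $l^2$ in the box topology, and to the space of null sequences with coordinatewise convergence in the concentration topology. Its completion for the observable distance is homeomorphic to $l^2$, but does not lie in the space of pyramids as the pseudo-interior lies in the Hilbert cube.
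\end{abstract}

\maketitle

\section{Introduction}

Gromov's convergence theory \cite[Chapter 3$\frac12_+$]{Grmv} puts two metrics on the set $\X$ of isomorphism classes of metric measure spaces. The \emph{box distance} $\square$ induces the Gromov-weak topology of probability theory \cite{GPW,Lohr}. The \emph{observable distance} $\conc$ induces the coarser \emph{concentration topology}. The latter metric is incomplete, and its completion $\bX$ embeds densely in the compact metrizable space $\Pi$ of \emph{pyramids} \cite{MMG}.

Kazukawa, Nakajima and Shioya \cite{KNS} began the topological study of these spaces. They proved that $\X$ is contractible, locally path connected and nowhere locally compact in both topologies, that $(\X,\square)$ is geodesic and not $\sigma$-compact, that $(\X,\conc)$ is not a Baire space, and that $\Pi$ is a contractible Peano continuum. Later work treats the scaling action \cite{bundle}, the representation of pyramids by extended metric measure spaces \cite{GSV}, and hyperspace topologies on $\Pi$ \cite{Y}. For compact metric spaces without measure, Ishiki \cite{I} recently proved that the Gromov--Hausdorff space is homeomorphic to $l^2$.

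In this paper we identify all four of $\Pi$, $(\X,\square)$, $\bX$ and $(\X,\conc)$ up to homeomorphism. Each of the topological properties from \cite{KNS} listed above can be read off from the answer.

\subsection*{The space of pyramids}
Let $Q:=[0,1]^{\N}$ be the Hilbert cube. Our principal result is the following.

\begin{thm}\label{main_Pi}
The space $\Pi$ with the weak topology is homeomorphic to $Q$.
\end{thm}

The hard part is to show that $\Pi$ is an absolute retract. The bounded Lipschitz functions of a pyramid need not form a compact set, so finitely many spectral coordinates cannot approximate them. We approximate instead the laws of suitable \emph{random} Lipschitz maps, and we rebuild the pyramid from conditionally independent noisy copies of these maps. A variance bound that does not depend on the number of copies shows that the rebuilt pyramid is not too large.

\subsection*{The space of metric measure spaces}
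The same random maps serve for the three non-compact spaces.

\begin{thm}\label{main_box}
Both $(\X,\square)$ and $(\bX,\conc)$ are homeomorphic to $l^2$.
\end{thm}

Throughout, $c_0$ denotes the set of real sequences tending to $0$, with the topology inherited from the product $\R^{\N}$ (not the norm topology).

\begin{thm}\label{main_conc}
The space $(\X,\conc)$ is homeomorphic to $c_0$.
\end{thm}

This answers \cite[Question 9.1]{KNS} in the negative and gives the exact Borel class of $\X$.

\begin{cor}\label{Borel}
The set $\X$ is $F_{\sigma\delta}$ but not $G_{\delta\sigma}$ in $\Pi$. In particular, $(\X,\conc)$ is not $\sigma$-compact.
\end{cor}

{\sc Table} 1 compares these results with those of \cite{KNS}.

\begin{table}[ht]
\caption{}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|c|}\hline
 & Properties obtained in \cite{KNS} & Type \\\hline\hline
$(\X,\square)$ & contractible, geodesic, not $\sigma$-compact & $l^2$ \\\hline
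$(\X,\conc)$ & contractible, locally path connected, not Baire & $c_0$ \\\hline
$(\bX,\conc)$ & not $\sigma$-compact & $l^2$ \\\hline
$\Pi$ & contractible Peano continuum & $Q$ \\\hline
\end{tabular}
\end{table}

\subsection*{The position of $\X$ in $\Pi$}
The three theorems suggest that the triple $(\Pi,\bX,\X)$ is homeomorphic to $([-\infty,\infty]^{\N},\R^{\N},c_0)$. This is false, already for the pairs $(\Pi,\bX)$ and $(\Pi,\X)$.

\begin{thm}\label{wild}
There are a pyramid $\cG$ and an open neighborhood $U$ of $\cG$ in $\Pi$ such that, for every neighborhood $V\subset U$ of $\cG$, the inclusion $V\cap\X\to U\cap\bX$ is not null-homotopic. Hence no homeomorphism of $\Pi$ onto $Q$ carries $\X$ or $\bX$ onto a convex set.
\end{thm}

Our general scheme is the one used by Ishiki \cite{I}: take spectral coordinates modulo a product of orthogonal groups, apply Antonyan's theorem on orbit spaces, and verify Toru\'nczyk's conditions by forming products with equilateral spaces. No theorem of \cite{I} is needed. Other borrowed ideas are credited where they occur.

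Section \ref{sec:prelim} collects the known results that we use. In Section \ref{sec:random} we construct the random Lipschitz maps, and from them a map of $\Pi$ into a compact absolute retract. Section \ref{sec:AR} shows that the three non-compact spaces are absolute retracts, by averaging the random maps. Section \ref{sec:cube} proves Theorem \ref{main_Pi}, by sampling them. Theorems \ref{main_box} and \ref{main_conc} and Corollary \ref{Borel} are proved in Section \ref{sec:types}. Theorem \ref{wild} is proved in Section \ref{sec:wild} by means of a Pontryagin class.

\section{Preliminaries}\label{sec:prelim}

Our notation follows \cite{KNS,MMG}. We write $\Prob(K)$ for the space of Borel probability measures on $K$ with the weak topology, $\prok$ for the Prokhorov metric, and
\[
\chi(s):=\min\{1,\max\{0,s\}\}.
\]

\subsection{Metric measure spaces}
An \emph{mm-space} $X$ is a complete separable metric space with a Borel probability measure $\mu_X$ of full support. When we specify an mm-space by a pseudometric and a measure, we identify points at distance zero and pass to the support. The one-point space is $*$. We write $Y\prec X$, and say that $X$ \emph{dominates} $Y$, if there is a measure-preserving $1$-Lipschitz map $X\to Y$.

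The box distance is a complete separable metric on $\X$. By \cite{N},
\[
\square(X,Y)=\min_{\pi,S}\max\{\dis S,\,1-\pi(S)\},
\]
where $\pi$ is a coupling of $\mu_X$ and $\mu_Y$, the set $S\subset X\times Y$ is closed, and $\dis S$ is the supremum of $|d_X(x,x')-d_Y(y,y')|$ over $(x,y),(x',y')\in S$. Two measures $\mu,\nu$ on the same metric space give mm-spaces at box distance at most $2\prok(\mu,\nu)$. The distance $\conc(X,Y)$ is the infimum, over measure-preserving parametrizations of $X$ and $Y$ by $[0,1)$, of the Hausdorff distance in the Ky Fan metric between the two pulled-back sets of $1$-Lipschitz functions.

We write $X\times Y$ for the $l_\infty$-product and $X\times_1Y$ for the $l_1$-product. The Euclidean space $\R^n$ with the centered Gaussian measure of variance $\eta^2$ is $\Gamma^n_{\eta^2}$. For the observable diameter $\OD(X)$, see \cite{MMG}. It is monotone for $\prec$, it tends to $0$ for the unit spheres $S^n(1)$ as $n\to\infty$, and $\sup_n\OD(\Gamma^n_{\eta^2})\to0$ as $\eta\to0$.

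\begin{prop}[{\cite[Proposition 4.1, Theorem 1.1]{prod}, \cite[Proposition 7.32]{MMG}}]\label{product}
\leavevmode
\begin{enumerate}
\item $\square(X\times Y,X'\times Y')\le\square(X,X')+\square(Y,Y')$.
\item The map $(X,Y)\mapsto X\times Y$ is continuous in the concentration topology.
\item If $\OD(Y)<1/2$, then $X\times Y$ and $X\times_1Y$ are within $\conc$-distance $\OD(Y)$ of $X$.
\end{enumerate}
\end{prop}

\subsection{Pyramids}
A \emph{pyramid} is a nonempty $\square$-closed subset of $\X$ that is downward closed and directed for $\prec$. \emph{Weak convergence} of pyramids is Kuratowski--Painlev\'e convergence in $(\X,\square)$. We identify $X$ with $\cP_X:=\{Y\mid Y\prec X\}$. Weak convergence is induced by a metric $\rho$ for which $\Pi$ is compact, $\X$ is dense, and
\[
\rho\le\conc\le\square\quad\text{on }\X.
\]
The inclusion extends to a topological embedding $\bX\subset\Pi$. See \cite[Chapter 6, Theorem 7.27]{MMG}.

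If a family $\{Y_I\}$ of mm-spaces is directed for $\prec$, the $\square$-closure of $\bigcup_I\cP_{Y_I}$ is a pyramid, said to be \emph{generated} by the family. Indeed, by separability it is the weak limit of an increasing sequence from the family. Any sequence in the pyramid that dominates this sequence termwise has the same limit.

A \emph{cube} is a finite product $T$ of intervals $[-R_i,R_i]$ with the $l_\infty$-metric. Put $T_n:=[-n,n]^n$. The set $\Lip_1(X;T)$ of $1$-Lipschitz maps $X\to T$ is compact and metrizable for pointwise convergence. The \emph{measurement}
\[
\cM(\cP;T):=\{\nu\in\Prob(T)\mid (T,\nu)\in\cP\}
\]
is compact, and $\cM(X;T)$ is the set of laws $F_*\mu_X$ with $F\in\Lip_1(X;T)$.

\begin{prop}[{see \cite[Chapter 6]{MMG}, \cite{OS}}]\label{measurement}
If $\cP_n\to\cP$ weakly, then $\cM(\cP_n;T)\to\cM(\cP;T)$ in the Hausdorff distance for $\prok$, for every cube $T$. If $\cM(\cP;T_k)\subset\cM(\cQ;T_k)$ for all $k$, then $\cP\subset\cQ$.
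\end{prop}

The next facts are also known (cf.\ \cite{KY} and \cite[Chapter 7]{MMG}).

\begin{lem}\label{compact}
\leavevmode
\begin{enumerate}
\item If $\mathcal Y\subset\X$ is $\square$-precompact, then so is $\bigcup_{X\in\mathcal Y}\cP_X$.
\item A pyramid belongs to $\X$ if and only if it is $\square$-totally bounded.
\item If mm-spaces $X_n$ converge weakly to a point of $\bX$, then the sets $\Lip_1(X_n;T)$ are totally bounded in $L^2$ uniformly in $n$, for every cube $T$.
\end{enumerate}
\end{lem}

\begin{proof}
A family is precompact if and only if, for each $\ep>0$, its members contain finite sets of uniformly bounded cardinality and diameter whose $\ep$-neighborhoods have measure at least $1-\ep$ \cite[Lemma 4.28]{MMG}. This property passes to dominated spaces. We get (1) and the necessity in (2). Conversely, a pyramid is the weak limit of a sequence of its members, and if it is totally bounded, this sequence has a $\square$-convergent subsequence. In (3), each $\Lip_1(X_n;T)$ is compact in $L^2$ and $\{X_n\}$ is $\conc$-Cauchy. So, after truncation, a finite net for one large index gives nets of the same cardinality and nearly the same mesh for all larger indices.
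\end{proof}

\subsection{Absolute retracts}
A metrizable space $M$ is an \emph{absolute retract} (AR) if every continuous map into $M$ from a closed subset of a metrizable space extends to the whole space. The equivariant version of this property defines a $G$-AR.

\begin{thm}[Antonyan \cite{A}; see also \cite{A2}]\label{Antonyan}
If $G$ is a compact metrizable group and $M$ is a metrizable $G$-AR, then $M/G$ is an AR.
\end{thm}

This applies to $M=\Prob(K)$ for a compact metrizable $G$-space $K$. Indeed, an equivariant map into $\Prob(K)$ has a continuous extension $f$ by Dugundji's theorem, and the Haar average $z\mapsto\int_Gg^{-1}f(gz)\,dg$ is an equivariant extension.

We use the following variant of Hanner's domination criterion.

\begin{lem}\label{criterion}
Let $M$ be a metric space and $W$ an AR. Let $\beta\colon M\to W$ and $J\colon W\times[1,\infty)\to M$ be continuous. Suppose that $J(\beta(x_n),t_n)\to x$ whenever $x_n\to x$ and $t_n\to\infty$. Then $M$ is an AR.
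\end{lem}

\begin{proof}
Let $A$ be closed in a metric space $Z$ and let $f\colon A\to M$ be continuous. Extend $\beta\circ f$ to $g\colon Z\to W$. Let $V_n$ be the set of $z\in Z$ for which some $a\in A$ satisfies
\[
d(z,a)<1/n,\qquad\max_{t\le n+1}d\bigl(J(g(z),t),J(g(a),t)\bigr)<1/n.
\]
These open sets decrease to $A$. Take continuous $u_n\colon Z\to[0,1]$ equal to $1$ on $A$ and to $0$ outside $V_n$. The function $t:=1+\sum_nu_n$ is continuous on $Z\setminus A$ and tends to $\infty$ at each point of $A$. Put $f(z):=J(g(z),t(z))$ for $z\notin A$. If $z\in V_n\setminus V_{n+1}$, then $t(z)\le n+1$. Hence $f(z)$ is within $1/n$ of $J(\beta(f(a)),t(z))$ for some $a\in A$ with $d(z,a)<1/n$. As $z\to a_0\in A$, we have $n\to\infty$ and $a\to a_0$, so $f(z)\to f(a_0)$.
\end{proof}

\subsection{Characterizations of the model spaces}
Let $M$ be a separable AR. A closed set $A\subset M$ is a \emph{$Z$-set} if every map $Q\to M$ is a uniform limit of maps missing $A$. In this case there is a homotopy $\kappa_s\colon M\to M$, $s\in[0,1]$, with $\kappa_0=\mathrm{id}$ and $\kappa_s(M)\cap A=\emptyset$ for $s>0$ \cite{T78}. A \emph{$Z$-embedding} is an embedding onto a $Z$-set.

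The space $M$ has the \emph{discrete approximation property} if, for every open cover $\cU$ of $M$, every map $\N\times Q\to M$ is $\cU$-close to a map $g$ for which the family $\{g(\{n\}\times Q)\}_n$ is discrete. It is \emph{strongly $F_{\sigma\delta}$-universal} if the following holds for every $F_{\sigma\delta}$-set $C\subset Q$, every relatively closed $A\subset C$ and every open cover $\cU$ of $M$: each map $f\colon C\to M$ whose restriction to $A$ is a $Z$-embedding is $\cU$-close to a $Z$-embedding that agrees with $f$ on $A$.

\begin{thm}\label{models}
Let $M$ be a separable AR.
\begin{enumerate}
\item {\rm(Toru\'nczyk \cite{T80})} If $M$ is compact and has pairs of self-maps with disjoint images arbitrarily close to the identity, then $M$ is homeomorphic to $Q$.
\item {\rm(Toru\'nczyk \cite{T81,T85})} If $M$ is completely metrizable and has the discrete approximation property, then $M$ is homeomorphic to $l^2$.
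\item {\rm(Bestvina--Mogilski \cite{BM}; see \cite[Chapter 1]{BRZ} for this form and \cite{DMM} for the model)} If $M$ is an absolute $F_{\sigma\delta}$, is a countable union of $Z$-sets, has the discrete approximation property and is strongly $F_{\sigma\delta}$-universal, then $M$ is homeomorphic to $c_0$.
\end{enumerate}
\end{thm}

\section{A map from $\Pi$ into an absolute retract}\label{sec:random}

In this section we attach to each mm-space a compact family of random Lipschitz maps whose statistics vary continuously in the weak topology.

\begin{dfn}[Probe]
A \emph{probe} $(T,\phi,p,\ep)$ consists of a cube $T$, a continuous map $\phi$ from $T$ to the closed unit ball of a separable real Hilbert space $\cH$, a measure $p\in\Prob(T)$, and a number $\ep\in(0,1]$.
\end{dfn}

Fix a sequence of probes, indexed by $j\in\N$. We omit $j$ while working with a single probe. For an mm-space $X$ and $F\in\Lip_1(X;T)$, put
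\[
u_F:=\phi\circ F\in L^2(\mu_X;\cH),\qquad q(F):=\prok(F_*\mu_X,p).
\]
Both depend continuously on $F$, and $\|u_F\|\le1$. The vectors $\mathbf e(u):=\bigoplus_{r\ge0}u^{\otimes r}/\sqrt{r!}$, in the Hilbert sum of the tensor powers, satisfy $\langle\mathbf e(u),\mathbf e(v)\rangle=e^{\langle u,v\rangle}$. For $\lm\in\Prob(\Lip_1(X;T))$ define
\[
m(\lm):=\int\mathbf e(u_F)\,d\lm(F),\qquad\cI_X(\lm):=\int q\,d\lm+\ep\|m(\lm)\|^2.
\]
By compactness we may choose a minimizer $\lm_X$ of $\cI_X$. Comparing it with $(\lm+\lm_X)/2$ and using the parallelogram law, we get
\begin{equation}\label{convex}
\frac\ep2\|m(\lm)-m(\lm_X)\|^2\le\cI_X(\lm)-\cI_X(\lm_X).
\end{equation}
Varying $\lm_X$ toward Dirac measures shows that the continuous function $q(F)+2\ep\langle\mathbf e(u_F),m(\lm_X)\rangle$ is everywhere at least its $\lm_X$-mean. So it is minimal on $\supp\lm_X$. Its second term lies in $[0,6\ep]$, and therefore
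\begin{equation}\label{support}
q(F)\le\prok(p,\cM(X;T))+6\ep\qquad\text{for }F\in\supp\lm_X.
\end{equation}

Given a coupling $\pi$ of $\mu_X$ and $\mu_{X'}$, we regard $L^2(\mu_X;\cH)$ and $L^2(\mu_{X'};\cH)$ as subspaces of $L^2(\pi;\cH)$.

\begin{lem}\label{coherent}
If $X_n$ and $X_n'$ converge weakly to the same pyramid, then there are couplings $\pi_n$ of $\mu_{X_n}$ and $\mu_{X'_n}$ under which $\|m(\lm_{X_n})-m(\lm_{X'_n})\|\to0$ for every probe of the sequence.
\end{lem}

\begin{proof}
We use Maurey's sampling argument. Fix $N$ and consider one of the first $N$ probes. The vector $(q(F),\mathbf e(u_F))$ has norm at most $2$, so the average of $N$ independent samples has mean square error at most $4/N$. Thus there are $F_1,\dots,F_N\in\Lip_1(X_n;T)$ whose empirical measure $\lm_n$ satisfies
\[
\Bigl|\int q\,d\lm_n-\int q\,d\lm_{X_n}\Bigr|\le\frac2{\sqrt N},\qquad\|m(\lm_n)-m(\lm_{X_n})\|\le\frac2{\sqrt N}.
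\]
The maps chosen for the first $N$ probes together form a $1$-Lipschitz map into a cube independent of $n$. By Proposition \ref{measurement}, there are corresponding $1$-Lipschitz maps $F_i'$ on $X_n'$ whose joint law is at Prokhorov distance $o(1)$ from that of the $F_i$ as $n\to\infty$. Strassen's theorem and the gluing lemma give couplings of $\mu_{X_n}$ and $\mu_{X_n'}$ under which all $F_i-F_i'$ tend to $0$ in probability. The empirical measure $\lm_n'$ of the $F_i'$ then satisfies
\[
\|m(\lm'_n)-m(\lm_n)\|\to0,\qquad\cI_{X'_n}(\lm'_n)\le\min\cI_{X_n}+O(N^{-1/2})+o(1).
\]
As $N$ is arbitrary and the two sequences play symmetric roles, we have $\min\cI_{X_n}-\min\cI_{X_n'}\to0$. Now \eqref{convex} for $X_n'$ gives
\[
\limsup_{n\to\infty}\|m(\lm_{X_n})-m(\lm_{X_n'})\|=O(N^{-1/4}),
\]
with a constant depending only on the probe. It remains to let $N$ grow slowly with $n$.
\end{proof}

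For $v\in L^2(\mu_X;\cH)$, put
\[
\Phi_X(v):=\log\int e^{\langle v,u_F\rangle}d\lm_X(F),\qquad d\lm_X^v(F):=e^{\langle v,u_F\rangle-\Phi_X(v)}d\lm_X(F).
\]
Then $\nabla\Phi_X(v)$ is the mean of $u_F$ under $\lm_X^v$, and $\nabla^2\Phi_X(v)$ is its covariance operator $\Cov(\lm^v_X)$. Differentiating the density shows that $v\mapsto\lm^v_X$ is $2$-Lipschitz for the total variation norm.

We next parametrize a compact set of vectors $v$. Let $H$ be the Hilbert sum $\bigoplus_{d\ge1}\R^d$, and let $B$ be its closed unit ball with the weak topology. The compact group $G:=\prod_{d\ge1}O(d)$ acts continuously on the compact metrizable space $B$. The positive operator $C_X:=\int u_F\otimes u_F\,d\lm_X$ has trace at most $1$. Let $s_1\ge s_2\ge\cdots$ be its positive eigenvalues with multiplicity, followed by zeros if there are finitely many.

\begin{dfn}[Frame]
A \emph{frame} of $X$ is a bounded operator $U\colon H\to L^2(\mu_X;\cH)$ whose restriction $U_d$ to $\R^d$ is $\sqrt{s_d-s_{d+1}}$ times an isometry onto the span of the first $d$ eigenvectors of $C_X$. If $s_d=s_{d+1}$, this means $U_d=0$.
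\end{dfn}

For any such $U_d$, telescoping gives $\sum_dU_dU_d^*=C_X$ and
\begin{equation}\label{tail}
\Bigl\|\sum_{d>k}U_dU_d^*\Bigr\|=s_{k+1}\le\frac1{k+1}.
\end{equation}
Hence frames exist, satisfy $UU^*=C_X$, and form a single $G$-orbit. By \eqref{tail}, the frames of all mm-spaces are equicontinuous on $B$.

Choose a frame $U$ and put $R:=\ep^{-1}e^{2/\ep}$. For $a\in B$ and $x\in X$ define
\begin{gather*}
\lm_{X,a}:=\lm_X^{RUa},\qquad\theta_X(x,a):=\int\phi(F(x))\,d\lm_{X,a}(F),\\
\tau_X(a):=\chi\bigl(2-\ep^{-1}\|\Cov(\lm_{X,a})\|\bigr),
\end{gather*}
where the last norm is the operator norm. Thus $\tau_X(a)=1$ means $\|\Cov(\lm_{X,a})\|\le\ep$, and $\tau_X(a)>0$ means $\|\Cov(\lm_{X,a})\|<2\ep$. All $\lm_{X,a}$ have the same support as $\lm_X$.

Reducing a covariance by exponential tilting is familiar from mean-field approximation (cf.\ \cite{El}). We need only one good tilt.

\begin{lem}\label{tilt}
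There is $a\in B$ with $\tau_X(a)=1$.
\end{lem}

\begin{proof}
The function $\Phi_X$ is weakly sequentially continuous, and $|\Phi_X(v)|\le\|v\|$. So $\Phi_X(v)-\frac\ep2\|v\|^2$ attains its maximum at some $v$. There we have $\|\Cov(\lm_X^v)\|\le\ep$ and $\ep v=\int u_F\,d\lm_X^v$. In particular $\|v\|\le1/\ep$, and the density of $\lm^v_X$ is at most $e^{2/\ep}$. For every $w$ it follows that
\[
|\langle v,w\rangle|\le R\int|\langle u_F,w\rangle|\,d\lm_X\le R\langle C_Xw,w\rangle^{1/2}=R\|U^*w\|.
\]
By the Riesz representation theorem, $v=RUa$ for some $a\in B$.
\end{proof}

Let $D\subset\cH$ be the closed convex hull of $\phi(T)$, which is compact. The maps
\[
\Theta_X(x):=(\theta_X(x,\cdot),\tau_X)\colon B\to D\times[0,1],
\]
taken over all $X$, all frames and all $x\in X$, are equicontinuous. Their closure $K$ in the uniform metric is therefore compact, and $G$ acts on it through $B$. The map $\Theta_X\colon X\to K$ is continuous. Restoring the index $j$, we put
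\[
\bK:=\prod_jK_j,\qquad W:=\Prob(\bK)/G^{\N},\qquad\nu_X:=\bigl((\Theta_{X,j})_j\bigr)_*\mu_X.
\]
Points of $\bK$ are written $(\theta_j,\tau_j)_j$. By Theorem \ref{Antonyan}, $W$ is a compact AR. The orbit $\beta(X)\in W$ of $\nu_X$ does not depend on the frames.

\begin{prop}\label{beta}
The map $\beta$ extends to a continuous map $\beta\colon\Pi\to W$.
\end{prop}

\begin{proof}
Let $X_n$ and $X_n'$ converge weakly to the same pyramid, and suppose that $\beta(X_n)\to w$ and $\beta(X_n')\to w'$. Since $\X$ is dense and $W$ is compact, it suffices to prove $w=w'$. We work under the couplings $\pi_n$ of Lemma \ref{coherent}.

For each probe and each $r$, the moment tensors $\int u_F^{\otimes r}$ of $\lm_{X_n}$ and $\lm_{X_n'}$ have norm at most $1$ and differ by $o(1)$. In particular $\|C_{X_n}-C_{X_n'}\|\to0$. Expand $\int e^{\langle v,u_F\rangle}u_F^{\otimes k}$ in a power series for $k=0,1,2$. We see that the gradients of $\Phi_{X_n}$ and $\Phi_{X_n'}$, and also their Hessians, differ by $o(1)$ uniformly for $v\in L^2(\pi_n;\cH)$ with $\|v\|\le R$.

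Pass to a subsequence along which every eigenvalue $s_d$ converges, for every probe. If the limiting gap $s_d-s_{d+1}$ is zero, then the $d$-th blocks of both frames tend to $0$. Otherwise the two spectral projections of rank $d$ differ by $o(1)$, and we can choose the two blocks to differ by $o(1)$. By \eqref{tail} we obtain frames with $\|U_n-U_n'\|\to0$.

Since $\theta_X(\cdot,a)=\nabla\Phi_X(RUa)$, for each $a\in B$ we now have
\[
\|\theta_{X_n}(\cdot,a)-\theta_{X_n'}(\cdot,a)\|_{L^2(\pi_n;\cH)}\to0,\qquad\tau_{X_n}(a)-\tau_{X_n'}(a)\to0.
\]
By equicontinuity on $B$, the uniform distance between $\Theta_{X_n}(x)$ and $\Theta_{X_n'}(x')$ tends to $0$ in $\pi_n$-probability. This holds for every probe, so $\prok(\nu_{X_n},\nu_{X_n'})\to0$ for a product metric on $\bK$. Hence $w=w'$.
\end{proof}

\section{$\X$ and $\bX$ are absolute retracts}\label{sec:AR}

Here we let the probes enumerate all $(T_n,\phi_n,p,1/l)$, where $n,l\in\N$, the map $\phi_n\colon T_n\to\R^n$ is $z\mapsto n^{-3/2}z$, and $p$ runs over a countable dense subset of $\Prob(T_n)$. Let $T_{n_j}$ be the cube of the $j$-th probe. The average
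\[
f_{X,j,a}:=n_j^{3/2}\theta_{X,j}(\cdot,a)=\int F\,d\lm_{X,j,a}(F)
\]
belongs to $\Lip_1(X;T_{n_j})$. For $t\ge1$, define a continuous $G^{\N}$-invariant pseudometric on $\bK$ by
\[
d_t\bigl((\theta_j,\tau_j)_j,(\theta'_j,\tau'_j)_j\bigr):=\max_j\ \chi(t-j)\,n_j^{3/2}\sup_{a\in B}\|\theta_j(a)-\theta_j'(a)\|_\infty.
\]
It depends continuously on $t$ in the uniform norm. Hence $(\nu,t)\mapsto(\bK,d_t,\nu)$ induces a continuous map $\Psi\colon W\times[1,\infty)\to(\X,\square)$. We put
\[
\sigma(\cP,t):=\Psi(\beta(\cP),t).
\]

\begin{prop}\label{sigma}
The map $\sigma\colon\Pi\times[1,\infty)\to(\X,\square)$ is continuous, and $\diam\sigma(\cP,t)<L(t)$ for a continuous function $L>1$. Let $M$ be one of $(\X,\square)$, $(\X,\conc)$ and $\bX$. If $\cP_n\to\cP$ in $M$ and $t_n\to\infty$, then $\sigma(\cP_n,t_n)\to\cP$ in $M$.
\end{prop}

\begin{proof}
The first assertion holds with $L(t):=2+\sup d_t$. Since the maps $f_{X,j,a}$ are $1$-Lipschitz, we have $\sigma(X,t)\prec X$ for every mm-space $X$.

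Let $\cP_n\to\cP$ in $\bX$. By the density of $\X$ and the continuity of $\sigma(\cdot,t_n)$, we may assume that $\cP_n=X_n\in\X$. Let $\cQ$ be the weak limit of a subsequence of $\sigma(X_n,t_n)$. Then $\cQ\subset\cP$, and we must prove the reverse inclusion.

Take $\nu\in\cM(\cP;T_k)$ and $\eta\in(0,1)$. By Lemma \ref{compact}(3), there is $N$ such that for every $n$ the set $\{\phi_k\circ F\mid F\in\Lip_1(X_n;T_k)\}$ lies within $\eta$ of a subspace of dimension at most $N$. Choose a probe $j$ with cube $T_k$, with $\prok(p,\nu)<\eta$ and with $\ep\le\eta^2/N$. Choose $a_n$ with $\tau_{X_n,j}(a_n)=1$. Splitting the trace along that subspace and its orthogonal complement, we obtain
\[
\operatorname{tr}\Cov(\lm_{X_n,j,a_n})\le N\ep+\eta^2\le2\eta^2.
\]
So some $F\in\supp\lm_{X_n,j}$ is within $2k^{3/2}\eta$ of $f_{X_n,j,a_n}$ in $L^2$. By \eqref{support} and Proposition \ref{measurement}, the law of $F$ is within $8\eta$ of $\nu$ for large $n$. The law of $f_{X_n,j,a_n}$ belongs to $\cM(\sigma(X_n,t_n);T_k)$ once $t_n\ge j+1$. Letting $n\to\infty$ and then $\eta\to0$, we get $\nu\in\cM(\cQ;T_k)$. Thus $\cQ=\cP$, which settles the cases of $\bX$ and $(\X,\conc)$.

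If $X_n\to X$ in the box topology, then $\{\sigma(X_n,t_n)\}$ is $\square$-precompact by Lemma \ref{compact}(1). It concentrates to $X$, so it $\square$-converges to $X$.
\end{proof}

Lemma \ref{criterion} now gives the following.

\begin{cor}\label{AR}
The spaces $(\X,\square)$, $(\X,\conc)$ and $\bX$ are ARs.
\end{cor}

\section{$\Pi$ is a Hilbert cube}\label{sec:cube}

Outside $\bX$, the average of a random Lipschitz map can be nearly constant even when its covariance operator is small. We therefore keep the whole law of its value at each point, smoothed by a small noise. For this we apply Section \ref{sec:random} to a different sequence of probes; $\bK$, $W$ and $\beta$ refer to that sequence in this section only.

Let $r_n\colon\R^n\to T_n$ be the coordinatewise truncation, and let $\xi$ be a standard Gaussian vector in $\R^n$. For $z\in T_n$, let $N_z$ be the law of $r_n(z+\xi/n)$, and put $\omega_n:=N_0$. Each factor of $N_z$ consists of a Gaussian density on $(-n,n)$ and two atoms. Hence there is $c_n\ge1$ with
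\[
c_n^{-1}\le\frac{dN_z}{d\omega_n}\le c_n\qquad(z\in T_n),
\]
and $\phi_n(z):=c_n^{-1}dN_z/d\omega_n$ is a continuous map into the unit ball of $L^2(\omega_n)$. The probes of \emph{level} $n$ are
\[
(T_n,\phi_n,p,\ep_n),\qquad\ep_n:=\frac1{nc_n^3},
\]
where $p$ runs over a finite $1/n$-net of $\Prob(T_n)$. We enumerate the probes of all levels and let $n_j$ be the level of the $j$-th one. For a probe of level $n$, each $\theta\in D$ defines a probability measure $[\theta]:=c_n\theta\,\omega_n$ on $T_n$, and $[\theta]\ge c_n^{-1}\omega_n$.

A \emph{list} is a finite sequence $I=((j_i,a_i))_i$ in $\N\times B$, with repetitions allowed. For $\nu\in\Prob(\bK)$ and $t\ge1$, let $Y_I(\nu,t)$ be the cube $\prod_iT_{n_{j_i}}$ with the measure
\[
\int_{\bK}\bigotimes_i[\theta_{j_i}(a_i)]\,d\nu
\]
and the pseudometric $\max_iw_i\|y_i-y_i'\|_\infty$, whose weights are
\[
w_i:=\chi(2-|t-n_{j_i}|)\int_{\bK}\tau_{j_i}(a_i)\,d\nu\in[0,1].
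\]
Deleting entries of weight zero does not change this mm-space. Concatenation of lists shows that the family $\{Y_I(\nu,t)\}_I$ is directed. Let $J(\nu,t)$ be the pyramid that it generates. The group $G^{\N}$ only permutes the lists, so $J$ is defined on $W\times[1,\infty)$.

\begin{lem}\label{Jcont}
If $(\nu_l,t_l)\to(\nu,t)$, then
\[
\sup_I\square\bigl(Y_I(\nu_l,t_l),Y_I(\nu,t)\bigr)\to0.
\]
In particular, $J\colon W\times[1,\infty)\to\Pi$ is continuous.
\end{lem}

\begin{proof}
Only finitely many probes can have nonzero weight, and we restrict the lists to these. Fix $\eta>0$ and one such probe, of level $n$. There is $\gamma>0$ such that every open ball of radius $\eta/2$ in $T_n$ has $[\theta']$-measure at least $\gamma$, for all $\theta'\in D$. Let $A\subset T_n$ be closed and nonempty, and let $A^\eta$ be its closed $\eta$-neighborhood. If $A^\eta\ne T_n$, then by connectedness some point is at distance exactly $\eta/2$ from $A$, so $A^\eta\setminus A$ contains such a ball. It follows that
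\[
[\theta](A)\le[\theta'](A^\eta)\quad\text{for all closed }A,\qquad\text{if }\|\theta-\theta'\|\le\gamma/c_n.
\]
By Strassen's theorem, $[\theta]$ and $[\theta']$ then have a coupling that moves no point by more than $\eta$. A product of such couplings has the same property for the $l_\infty$-metric, whatever the number of factors.

Thus, for any two sufficiently close points of $\bK$ and every list, the corresponding product measures $\mu,\mu'$ satisfy $\mu(A)\le\mu'(A^\eta)$ for all closed $A$. For large $l$, there is a coupling of $\nu_l$ and $\nu$ giving mass at least $1-\eta$ to such pairs of points. Integrating, we find that the measures of $Y_I(\nu_l,t_l)$ and $Y_I(\nu,t)$ are at Prokhorov distance at most $\eta$ for the unweighted metric, for all $I$. The weights converge uniformly in $I$, and the cubes have bounded diameter. This proves the first assertion.

Any two values of $J$ are weak limits of the spaces $Y_I$ along a common sequence of lists. Since $\rho\le\square$, the continuity of $J$ follows.
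\end{proof}

The next lemma is the key estimate. It resembles the tensorization of maximal correlation \cite{Wi}.

\begin{lem}\label{variance}
Let $X$ be an mm-space and $s>0$. Let $I$ be a list such that $n_{j_i}\ge s$ and $\tau_{X,j_i}(a_i)>0$ for all $i$. Let $\bF=(F_i)_i$ be independent random maps with laws $\lm_{X,j_i,a_i}$, and put
\[
\mu_{\bF}:=\int_X\bigotimes_iN_{F_i(x)}\,d\mu_X(x).
\]
Then $\E\mu_{\bF}$ is the measure of $Y_I(\nu_X,t)$, and every Borel function $h$ with $|h|\le1$ satisfies
\[
\Var\Bigl(\int h\,d\mu_{\bF}\Bigr)\le\frac2s.
\]
\end{lem}

\begin{proof}
Put $\nu_{i,x}:=\E N_{F_i(x)}=[\theta_{X,j_i}(x,a_i)]$. The first assertion follows from independence. Define
\[
h_i(x,y_1,\dots,y_i):=\int h\,d\bigotimes_{k>i}\nu_{k,x},\qquad\Delta_i:=h_i-h_{i-1}.
\]
For fixed $x$, the $\Delta_i$ are martingale differences under $\bigotimes_k\nu_{k,x}$. Hence
\begin{equation}\label{mart}
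\sum_i\int\Delta_i^2\,d\bigotimes_k\nu_{k,x}\le1.
\end{equation}
The function
\[
\psi_i(x,y):=\int\Delta_i(x,\cdot,y)\,d\bigotimes_{k<i}N_{F_k(x)}
\]
depends only on $F_1,\dots,F_{i-1}$. Write $n=n_{j_i}$. With respect to $F_1,F_2,\dots$, the $i$-th martingale difference of $\int h\,d\mu_{\bF}$ is
\[
M_i=\iint\psi_i(x,y)\,dN_{F_i(x)}(y)\,d\mu_X(x)=c_n\langle\psi_i,u_{F_i}\rangle_{L^2(\mu_X\otimes\omega_n)}.
\]
The covariance operator of $u_{F_i}$ has norm less than $2\ep_n$, and $\omega_n\le c_n\nu_{i,x}$. Therefore
\[
\E[M_i^2\mid F_1,\dots,F_{i-1}]\le2\ep_nc_n^2\|\psi_i\|^2\le\frac2s\iint\psi_i^2\,d\nu_{i,x}\,d\mu_X(x).
\]
By Jensen's inequality and independence,
\[
\E\,\psi_i(x,y)^2\le\int\Delta_i(x,\cdot,y)^2\,d\bigotimes_{k<i}\nu_{k,x}.
\]
Summing over $i$ and using \eqref{mart}, we get $\sum_i\E M_i^2\le2/s$.
\end{proof}

\begin{prop}\label{Jconv}
If $\cP_l\to\cP$ weakly and $t_l\to\infty$, then $J(\beta(\cP_l),t_l)\to\cP$ weakly.
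\end{prop}

\begin{proof}
By density and continuity we may assume that $\cP_l=X_l\in\X$. By compactness we may assume that $J(\beta(X_l),t_l)$ converges to a pyramid $\cQ$. We show that $\cP$ and $\cQ$ have the same measurements.

Let $\nu\in\cM(\cP;T_k)$, and choose $\nu_l\in\cM(X_l;T_k)$ converging to $\nu$. Put $n:=\lfloor t_l\rfloor$. For large $l$, regard $T_k$ as a subset of $T_n$ by adding zero coordinates. Take a probe $j$ of level $n$ with $\prok(p,\nu_l)\le1/n$, and take $a$ with $\tau_{X_l,j}(a)=1$. By \eqref{support}, the law of each $F\in\supp\lm_{X_l,j,a}$ is within $8/n$ of $\nu_l$. The list with the single entry $(j,a)$ has weight $1$, and its measure is a mixture of the laws of $r_n(F+\xi/n)$ over these $F$. Push this measure to $T_k$ by keeping and truncating the first $k$ coordinates. This map is $1$-Lipschitz and involves only $k$ coordinates of $\xi/n$, so the image measures converge to $\nu$. Hence $\nu\in\cM(\cQ;T_k)$.

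Conversely, let $\nu\in\cM(\cQ;T_k)$. Choose lists $I_l$ with positive weights such that $Y_l:=Y_{I_l}(\nu_{X_l},t_l)$ converges weakly to $\cQ$. Choose $g_l\in\Lip_1(Y_l;T_k)$ whose laws converge to $\nu$. The measure of $Y_l$ has full support in its cube, so $g_l$ is defined on the whole cube and is $1$-Lipschitz for the unweighted metric. Lemma \ref{variance} applies with $s=s_l:=t_l-2$. It shows that
\[
\int h\circ g_l\,d\mu_{\bF}\to\int h\,d\nu\quad\text{in probability}
\]
for every continuous function $h$ on $T_k$. Using a countable dense set of functions $h$, we can select realizations $\bF_l$ such that $(g_l)_*\mu_{\bF_l}\to\nu$.

Let $m_l$ be the dimension of the cube of $Y_l$, and put $Z_l:=X_l\times_1\Gamma^{m_l}_{s_l^{-2}}$. The measure $\mu_{\bF_l}$ is the image of $\mu_{Z_l}$ under
\[
(x,(\zeta_i)_i)\mapsto\Bigl(r_{n_{j_i}}\Bigl(F_i(x)+\frac{s_l}{n_{j_i}}\zeta_i\Bigr)\Bigr)_i.
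\]
This map is $1$-Lipschitz because $n_{j_i}\ge s_l$. Hence $(g_l)_*\mu_{\bF_l}\in\cM(Z_l;T_k)$. By Proposition \ref{product}(3), $Z_l$ converges weakly to $\cP$, and so $\nu\in\cM(\cP;T_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_Pi}]
By Lemmas \ref{criterion} and \ref{Jcont} and Proposition \ref{Jconv}, $\Pi$ is an AR. Let $\eta\in(0,1)$. As $\Pi$ is compact, there is $t$ for which $J(\beta(\cdot),t)$ is within $\eta$ of the identity. All the spaces $Y_I(\nu,t)$ have diameter at most $2t+4$. Let $Z_s$ be the two-point space of diameter $s$ with masses $\eta$ and $1-\eta$, and let $J_s(\nu,t)$ be the pyramid generated by the spaces $Y_I(\nu,t)\times Z_s$. By Lemma \ref{Jcont} and Proposition \ref{product}(1), the map $J_s(\beta(\cdot),t)$ is continuous and is within $2\eta$ of the identity. The diameter is lower semicontinuous for $\square$. So for $s>2t+4$, the largest diameter of a member of $J_s(\nu,t)$ is exactly $s$. Two such values of $s$ give maps with disjoint images, and Theorem \ref{models}(1) applies.
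\end{proof}

\section{The homeomorphism types of $\X$ and $\bX$}\label{sec:types}

Let $(M,d)$ be one of $(\X,\square)$, $(\X,\conc)$ and $(\bX,\conc)$, and let $\sigma$ and $L$ be as in Proposition \ref{sigma}. There is a continuous function $t_M\colon M\times(0,1]\to[1,\infty)$ such that
\begin{equation}\label{time}
t_M(X,\ep)\ge1/\ep,\qquad d(\sigma(X,t),X)\le\ep\quad\text{for all }t\ge t_M(X,\ep).
\end{equation}
Indeed, a constant works locally by Proposition \ref{sigma}, and the constants can be combined by a partition of unity. For an open cover $\cU$ of $M$, put
\[
\alpha(X):=\tfrac12\min\Bigl\{1,\sup_{O\in\cU}d(X,M\setminus O)\Bigr\}.
\]
This function is positive and continuous, and $d(f,g)\le\alpha\circ f$ implies that $f$ and $g$ are $\cU$-close.

We perturb maps into $M$ by multiplying by three kinds of small factors. The first prevents accumulation. For $t\ge1$, let $\Delta_t$ be $\{0,1\}^{\N}$ with the uniform product measure and the pseudometric $\max_i\chi(t-i)|x_i-x_i'|$. Put
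\[
\Omega:=\Pi\times[0,1]\times[1,\infty),\qquad E(\cP,\ep,t):=\sigma(\cP,t)\times\ep\Delta_t,
\]
where $\ep\Delta_t$ has its metric multiplied by $\ep$. The map $E\colon\Omega\to(\X,\square)$ is continuous. The space $E(\cP,\ep,t)$ carries $\lfloor t\rfloor-1$ functions that are $1$-Lipschitz, take values in $[0,1]$, and have mutual $L^2$-distances $\ep/\sqrt2$. So Lemma \ref{compact}(3) gives the following.

\begin{lem}\label{escape}
If $t_l\to\infty$ and $E(\cP_l,\ep_l,t_l)$ converges in $M$, then $\ep_l\to0$.
\end{lem}

The second factor records a point $z\in Q$. For $L>0$ and $r\in(0,1]$, let $\Sigma(L,r,z)$ be the set $\{0,1,2,\dots\}$ with all nonzero distances equal to $L$ and with the masses
\[
m_1:=r/4,\qquad m_{i+1}:=r4^{-i-1}(1+z_i)\quad(i\ge1),\qquad m_0:=1-\sum_{i\ge1}m_i.
\]
It depends $\square$-continuously on $(L,r,z)$, and $\square(\Sigma(L,r,z),*)\le r$.

\begin{lem}\label{tag}
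If $\diam Y<L$, then $z$ is determined by the isomorphism class of $Y\times\Sigma(L,r,z)$ alone.
\end{lem}

\begin{proof}
Two points of the product are closer than its diameter exactly when their second coordinates agree. The classes of this relation have the masses $m_0>m_1>m_2>\cdots$, which determine $r$ and $z$.
\end{proof}

\begin{prop}\label{DAP}
The space $M$ has the discrete approximation property.
\end{prop}

\begin{proof}
Let $f\colon\N\times Q\to M$ and $\cU$ be given. For $z\in\{n\}\times Q$, put $\ep:=\alpha(f(z))/4$ and $t:=n+t_M(f(z),\ep)$, and define
\[
g(z):=E(f(z),\ep,t)\times\Sigma\bigl(L(t),1/t,(1/n,0,0,\dots)\bigr).
\]
Then $g$ is continuous and $d(g(z),f(z))\le3\ep$. The compact sets $g(\{n\}\times Q)$ are pairwise disjoint by Lemma \ref{tag}. If they do not form a discrete family, then $g(z_l)\to Y\in M$ for some $z_l\in\{n_l\}\times Q$ with $n_l\to\infty$. The corresponding parameters satisfy $t_l\to\infty$, so $E(f(z_l),\ep_l,t_l)\to Y$. Lemma \ref{escape} gives $\ep_l\to0$. Hence $f(z_l)\to Y$ and $\alpha(Y)=0$, a contradiction.
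\end{proof}

\begin{proof}[Proof of Theorem \ref{main_box}]
Both spaces are complete and separable. Combine Corollary \ref{AR}, Proposition \ref{DAP} and Theorem \ref{models}(2).
\end{proof}

The third factor detects membership in a given $F_{\sigma\delta}$-set.

\begin{lem}\label{code}
Let $C\subset Q$ be a nonempty $F_{\sigma\delta}$-set. There is a continuous map $Z\colon(0,1]\times C\to(\X,\conc)$ with $\diam Z(r,z)\le r$ and with the following property. If $z_l\in C$ converges to $z\in Q$, if $\inf_lr_l>0$, and if spaces $Y_l\succ Z(r_l,z_l)$ concentrate to an mm-space, then $z\in C$.
\end{lem}

\begin{proof}
We first recall the classical construction, going back to Hahn and Sierpi\'nski, of continuous functions $x_k\colon Q\to[0,1]$ such that $x_k(z)\to0$ exactly when $z\in C$. Give $Q$ a metric $d_Q\le1$. Write $C=\bigcap_i\bigcup_mC_{im}$ with nonempty closed sets $C_{im}$ increasing in $m$. For $n\ge1$, let $b_n\colon\R\to[0,1]$ be continuous, equal to $1$ on $[2^{-n},2^{-n+1}]$ and to $0$ outside $[2^{-n-1},2^{-n+2}]$. Let $(x_k)$ enumerate the functions $2^{-i}b_n(d_Q(\cdot,C_{im}))$, indexed by $(i,m,n)$. At a point of $C$, only finitely many of them are nonzero for each $i$. At a point outside $C$, infinitely many of them equal $2^{-i}$ for some $i$.

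Let $S_k$ be round spheres of diameter $1$ and of increasing dimensions, with $\OD(S_k)\le2^{-k-1}$. Let $Z(r,z)$ be the $l_\infty$-product of all the spaces $rx_k(z)S_k$. For $z\in C$ it is a compact mm-space, and it is the $\square$-limit of its partial products. The $k$-th partial product is continuous in $(r,z)$, and it is within $\conc$-distance $2^{-k}$ of $Z(r,z)$ by Proposition \ref{product}(3). Hence $Z$ is continuous.

Let $Y$ be the limit of $Y_l$, and put $r_0:=\inf_lr_l$. By weak convergence, $\cP_Y$ contains $r_0x_k(z)S_k$ for all $k$. If $z\notin C$, it contains $cS_k$ for some $c>0$ and infinitely many $k$. These spheres concentrate to $*$. No subsequence $\square$-converges to $*$, since their balls of radius $c/2$ have measure $1/2$. This contradicts the $\square$-compactness of $\cP_Y$.
\end{proof}

\begin{prop}\label{universal}
The space $M=(\X,\conc)$ is strongly $F_{\sigma\delta}$-universal.
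\end{prop}

\begin{proof}
Let $A\subset C\subset Q$, $f$ and $\cU$ be as in the definition. The distance to the empty set is $+\infty$.

We first move $E$ off the $Z$-set $f(A)$. Take a homotopy $\kappa_s$ for this set, and a positive continuous function $s$ on $\Omega$ so small that $E_1:=\kappa_s(E)$ satisfies $d(E_1,E)\le1/t$. Define continuous functions on $\Omega$ by
\[
r:=\tfrac14\min\{1/t,\ d(E_1,f(A))\}>0,\qquad t':=t_M(E_1,r).
\]
Give $C$ the compatible metric $d_C(z,z'):=d_Q(z,z')+d(f(z),f(z'))$. For $z\in C\setminus A$ put
\[
\ep(z):=\tfrac14\min\{\alpha(f(z)),d_C(z,A)\},\qquad t(z):=t_M(f(z),\ep(z)).
\]
Evaluating $E$, $E_1$, $r$ and $t'$ at $(f(z),\ep(z),t(z))\in\Omega$, we define
\[
g(z):=\sigma(E_1,t')\times Z(r,z)\times\Sigma(L(t'),r,z).
\]
On $A$ we put $g:=f$. By \eqref{time} and Proposition \ref{product}, the map $g$ is continuous on $C\setminus A$, and there it satisfies
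\[
d(g,E_1)\le3r,\qquad d(g,E)\le2/t,\qquad d(g,f)\le4\ep.
\]
By the last inequality, $g$ is continuous on $C$ and $\cU$-close to $f$. By the first, $g(C\setminus A)$ misses $f(A)$. So $g$ is injective by Lemma \ref{tag}.

To prove that $g$ is a closed embedding, suppose that $g(z_l)\to Y\in\X$. We show that a subsequence of $z_l$ converges in $C$. This is clear if infinitely many $z_l$ lie in $A$. So we may assume that none does, that $z_l\to z\in Q$, and that $t(z_l)$ either is bounded or tends to $\infty$.

In the first case, the points $(f(z_l),\ep(z_l),t(z_l))$ lie in a compact subset of $\Omega$. Then $r$ is bounded away from $0$, and $z\in C$ by Lemma \ref{code}.

In the second case, the values of $E$ converge to $Y$, so $\ep(z_l)\to0$ by Lemma \ref{escape}. Then $f(z_l)\to Y$. As $\alpha(Y)>0$, we must have $d_C(z_l,z_l')\to0$ for some $z_l'\in A$. Thus $f(z_l')\to Y$. Since $f|_A$ is a closed embedding, $z_l'$ converges in $A$, and hence $z\in A$.

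Finally, $g(C)$ is a $Z$-set. Indeed, any map $Q\to M$ can be approximated by one whose compact image misses $f(A)$. Multiplying by $\Gamma^1_{\eta^2}$ with $\eta$ small preserves this and makes all values unbounded spaces, whereas $g(C\setminus A)$ consists of bounded spaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_conc} and Corollary \ref{Borel}]
Let $\{X_k\}$ be dense in $(\X,\square)$. By Lemma \ref{compact}(2),
\[
\X=\bigcap_i\bigcup_m\Bigl\{\cP\in\Pi\Bigm|\min_{k\le m}\square(Y,X_k)\le1/i\text{ for all }Y\in\cP\Bigr\}.
\]
The sets in braces are closed, by the definition of weak convergence. So $\X$ is $F_{\sigma\delta}$ in the compact space $\Pi$, and hence is an absolute $F_{\sigma\delta}$.

It is shown in \cite[Section 4]{KNS} that the sets $\{X\mid\square(X,*)\le1-1/m\}$ are $\conc$-closed and cover $\X$, and that $\square(X\times S^n(1),*)\ge\square(S^n(1),*)\to1$. The maps $X\mapsto X\times S^n(1)$ are continuous and converge uniformly to the identity by Proposition \ref{product}. Hence these sets are $Z$-sets. By Corollary \ref{AR} and Propositions \ref{DAP} and \ref{universal}, Theorem \ref{models}(3) applies.

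By Proposition \ref{universal}, $(\X,\conc)$ contains a closed copy of every $F_{\sigma\delta}$-subset of $Q$. Some of these subsets are not $G_{\delta\sigma}$. So $\X$ is not $G_{\delta\sigma}$ in $\Pi$, and in particular it is not $F_\sigma$.
\end{proof}

\section{$\X$ is not standardly embedded in $\Pi$}\label{sec:wild}

We construct a pyramid with an $O(2)$-symmetry of which nearby mm-spaces can retain only a finite part. The resulting obstruction is of the kind used for the Banach--Mazur compactum in \cite{AB}.

Let $b=(b_1,b_2)$ and $\xi_1,\xi_2,\dots$ have independent standard Gaussian coordinates. For a finite sequence $\vartheta=(\vartheta_1,\dots,\vartheta_n)$ of unit vectors in $\R^2$, put
\[
y_i:=\frac{\langle\vartheta_i,b\rangle+\xi_i}{\sqrt2}.
\]
Let $\Gamma_\vartheta$ be $(\R^n,\|\cdot\|_\infty)$ with the law of $(y_i)_i$. These spaces form a directed family, and we let $\cG$ be the pyramid that they generate. Let $P$ be the orthogonal projection of $L^2(b,\xi)$ onto the span of $b_1$ and $b_2$. We have $\|y_i\|=1$ and $\|Py_i\|^2=1/2$, and distinct elements of $\{\pm y_i\}_i$ are at distance at least $1$. In this section we put
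\[
q(f):=|\E f|+|1-\E f^2|.
\]

\begin{lem}\label{rigid}
If $f$ is a $1$-Lipschitz function on $\Gamma_\vartheta$ and $q(f)\le s\le1$, then $f$ is within $L^2$-distance $\sqrt{7s}$ of some $\pm y_i$.
\end{lem}

\begin{proof}
View $f$ as a function of $(b,\xi)$, and identify linear functions with vectors. Almost everywhere, $\nabla f$ lies in the convex hull of $\{\pm y_i\}_i$. So does $v:=\E\nabla f$, which is the Hermite component of $f$ of degree one. Put $\delta:=\|f-\E f-v\|^2$. The Hermite expansion gives
\[
1-2s\le\Var f=\|v\|^2+\delta,\qquad\|v\|^2+2\delta\le\E|\nabla f|^2\le1.
\]
Hence $\delta\le2s$ and $\|v\|^2\ge1-4s$. Some $y\in\{\pm y_i\}_i$ satisfies $\langle v,y\rangle\ge\|v\|^2$, and then $\|v-y\|^2\le4s$. Thus $\|f-y\|^2\le s^2+2s+4s$.
\end{proof}

Given a small $\ep>0$, choose $R$ so that truncating a standard Gaussian variable to $[-R,R]$ changes it by at most $\ep$ in $L^2$ and gives $q\le\ep^2$. For an mm-space $X$, minimize
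\[
\ep^{-1}\int q\,d\lm+\Bigl\|\int f\otimes f\,d\lm(f)\Bigr\|_{\mathrm{HS}}^2
\]
over $\lm\in\Prob(\Lip_1(X;[-R,R]))$, where HS denotes the Hilbert--Schmidt norm. As in \eqref{convex}, the operator $A_X:=\int f\otimes f\,d\lm$ on $L^2(\mu_X)$ is the same for all minimizers. It therefore commutes with the group $\Aut(X)$ of mm-isomorphisms of $X$. This group is compact for pointwise convergence, because its orbits are totally bounded: balls of a fixed radius about the points of an orbit have the same positive measure.

\begin{lem}\label{plane}
For sufficiently small $\ep$, there is an open neighborhood $U$ of $\cG$ such that every $X\in U\cap\X$ has the following properties.
\begin{enumerate}
\item Counted with multiplicity, two eigenvalues of $A_X$ exceed $1/5$ and the others are less than $1/20$. Let $P_X$ be the spectral projection for the first two, and $E_X$ its range.
\item The image of $\Aut(X)$ in the orthogonal group of $E_X$ is finite.
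\item If $L^2(\mu_X)$ is embedded in $L^2(b,\xi)$ by a domination $\Gamma_\vartheta\to X$, then $\|P_X-P\|<1$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $N:=\lceil1/\ep\rceil$. By Proposition \ref{measurement} and Strassen's theorem, for $U$ small enough we can transfer any $N$ functions in $\Lip_1(X;[-R,R])$ to some $\Gamma_\vartheta$, and from any $\Gamma_\vartheta$ to $X$. Here to transfer means to find functions of the same class on the other space that are as close in $L^2$ as we wish under one coupling. Below, $o(1)$ refers to $\ep\to0$, with $U$ chosen after $\ep$, and is uniform in $X$.

For $N$ equally spaced directions $\vartheta_i$, we have $\|N^{-1}\sum_iy_i\otimes y_i\|^2_{\mathrm{HS}}\le1/8+1/N$. Truncating and transferring these functions, we see that the minimum for $X$ is at most $1/8+o(1)$. So a minimizer $\lm$ satisfies
\[
\int q\,d\lm\le\ep,\qquad\|A_X\|_{\mathrm{HS}}^2\le1/8+o(1).
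\]
The set $\{q>\sqrt\ep\}$ has $\lm$-measure at most $\sqrt\ep$. Since $\|f\|^2\le1+q(f)$, it contributes $o(1)$ to $A_X$. Sampling from its complement, we find $f_1,\dots,f_N$ with $q(f_k)\le\sqrt\ep$ and
\[
\Bigl\|A_X-\frac1N\sum_kf_k\otimes f_k\Bigr\|_{\mathrm{HS}}=o(1).
\]
Transfer them to some $\Gamma_\vartheta$ and apply Lemma \ref{rigid}. Under a coupling of $X$ with $(b,\xi)$, each $f_k$ is within $o(1)$ of some $\pm y_{i(k)}$. The operator $A':=N^{-1}\sum_ky_{i(k)}\otimes y_{i(k)}$ is then within $o(1)$ of $A_X$. Since $\operatorname{tr}(PA')=1/2$,
\[
\|A'-P/4\|_{\mathrm{HS}}^2=\|A'\|^2_{\mathrm{HS}}-1/8\le o(1).
\]
Thus $\|A_X-P/4\|_{\mathrm{HS}}=o(1)$. This gives (1) and $\|P_X-P\|=o(1)$. In the situation of (3) no transfer is needed, so (3) holds as well.

We also obtain $\|P_Xf_1\|\ge1/2$. For $\gamma\in\Aut(X)$, transfer the pair $(f_1,f_1\circ\gamma)$ and apply Lemma \ref{rigid}. It follows that $\|f_1-f_1\circ\gamma\|$ is either $o(1)$ or at least $1-o(1)$. On the identity component of $\Aut(X)$ it is therefore less than $1/2$, so no element of that component acts on $E_X$ as $-1$. A continuous surjective homomorphism of compact groups maps the identity component onto the identity component. Hence the image of $\Aut(X)$ is a closed subgroup not containing $SO(2)$, which proves (2).
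\end{proof}

Fix such $\ep$ and $U$. Let $\tilde U$ be the set of isomorphism classes of pairs $(X,w)$, where $X\in U\cap\X$ and $w=(w_1,w_2)$ is an orthonormal basis of $E_X$. Define the distance between $(X,w)$ and $(X',w')$ as
\[
\inf_{\pi,S}\max\{\dis S,\ 1-\pi(S),\ \|w-w'\|_{L^2(\pi;\R^2)}\}.
\]
The triangle inequality follows by gluing. If the distance is zero, then a weak limit of almost optimal couplings is carried by the graph of an mm-isomorphism. This isomorphism matches $w$ with $w'$, as one sees by approximating them in $L^2$ by bounded continuous maps. So $\tilde U$ is a metric space. The group $O(2)$ acts on it isometrically by changing $w$, and the stabilizers are finite by Lemma \ref{plane}(2).

\begin{lem}\label{equivariant}
The orbit space $\tilde U/O(2)$ is homeomorphic to $(U\cap\X,\square)$ under the natural map. Let $\mathcal E$ be the join of six copies of $O(2)$. For every neighborhood $V\subset U$ of $\cG$, there is a continuous equivariant map $\mathcal E\to\tilde U$ whose image lies over $V\cap\X$.
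\end{lem}

\begin{proof}
The natural map is a continuous bijection. Suppose that couplings $\pi_n$ and sets $S_n$ for $X_n,X\in U\cap\X$ satisfy $\dis S_n\to0$ and $\pi_n(S_n)\to1$. By McShane's extension formula and truncation, the Hausdorff distance in $L^2(\pi_n)$ between $\Lip_1(X_n;[-R,R])$ and $\Lip_1(X;[-R,R])$ tends to $0$. Moving minimizers from one set to the other and using the analogue of \eqref{convex}, we get $\|A_{X_n}-A_X\|_{\mathrm{HS}}\to0$. By the spectral gap,
\begin{equation}\label{proj}
\|P_{X_n}-P_X\|\to0\quad\text{on }L^2(\pi_n).
\end{equation}
Hence the inverse map is continuous.

Choose $\vartheta$ such that every $X\in\cG$ dominating $\Gamma_\vartheta$ belongs to $V$. Write a point of $\mathcal E$ as $e=(g_k,s_k)_{k=1}^6$, where $g_k\in O(2)$, $s_k\ge0$ and $\max_ks_k=1$, and where $g_k$ is ignored if $s_k=0$. Let $X_e$ be the space of a standard Gaussian vector $(b,(\xi_{ki})_{k,i})$ with the seminorm
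\[
\max_{k,i}\ s_k\,|\langle g_k\vartheta_i,b\rangle+\xi_{ki}|/\sqrt2.
\]
Then $\Gamma_\vartheta\prec X_e\prec\Gamma_{(g_k\vartheta_i)_{k,i}}$, so $X_e\in V$. By Lemma \ref{plane}(3), the pair $(P_{X_e}b_1,P_{X_e}b_2)$ is a basis of $E_{X_e}$. Multiplying it by the inverse square root of its Gram matrix gives an orthonormal basis $w_e$. The map $e\mapsto(X_e,w_e)$ is continuous, by \eqref{proj} for the couplings given by the common Gaussian vector. For $g\in O(2)$, the substitution $(b,\xi)\mapsto(gb,\xi)$ is an isomorphism $X_e\to X_{ge}$ that pulls $w_{ge}$ back to $gw_e$. So the map is equivariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wild}]
We use \v Cech cohomology with rational coefficients. The compact free $O(2)$-space $\mathcal E$ is $4$-connected. Hence the first Pontryagin class $p_1\in H^4(\mathcal E/O(2))\cong H^4(BO(2))$ is nonzero.

Let $Z$ be a metrizable $O(2)$-space with finite stabilizers. The projection $(Z\times\mathcal E)/O(2)\to Z/O(2)$ is a closed surjection. Its fibers are quotients of $\mathcal E$ by finite groups, so they are rationally acyclic in degrees at most $4$. By the Vietoris--Begle theorem \cite[Section 6.9]{Sp}, it induces an isomorphism on $H^4$. The pullback of $p_1$ thus defines a class $p(Z)\in H^4(Z/O(2))$, natural under equivariant maps. We have $p(\mathcal E)=p_1$, since the two projections of $(\mathcal E\times\mathcal E)/O(2)$ pull back the same principal bundle.

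Given $V$, Lemma \ref{equivariant} yields a map $h\colon\mathcal E/O(2)\to(U\cap\X,\square)$ with image in $V$ and with $h^*p(\tilde U)=p_1\ne0$. So $h$ is not null-homotopic in $(U\cap\X,\square)$.

Suppose that $h$ has a null-homotopy $H$ in $U\cap\bX$. The image of $H$ is compact. By Proposition \ref{sigma}, there is $t_0$ such that $\sigma(\cdot,t)$ maps this image into $U$ for all $t\ge t_0$. The maps $\sigma(h,t)$, $t_0\le t\le\infty$, form a $\square$-continuous homotopy from $\sigma(h,t_0)$ to $h$. Moreover, $\sigma(H,t_0)$ is a $\square$-continuous null-homotopy of $\sigma(h,t_0)$. Both stay in $U\cap\X$, a contradiction. Hence the inclusion $V\cap\X\to U\cap\bX$ is not null-homotopic.

If a homeomorphism $\Pi\to Q$ carried $\X$ or $\bX$ onto a convex set, we could take for $V$ the preimage of a small convex neighborhood. Then $V\cap\X$ or $V\cap\bX$ would be contractible, contrary to what we have just proved.
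\end{proof}

\section{Further questions}

Our results are topological, and they do not decide whether $\conc$ and $\rho$ are geodesic metrics \cite[Question 9.2]{KNS}. Theorem \ref{wild} raises two more questions.

\begin{qst}
Which pyramids $\cG$ satisfy the conclusion of Theorem \ref{wild}?
\end{qst}

\begin{qst}
What are the homeomorphism types of $\Pi\setminus\bX$, of $\Pi\setminus\X$, and of the pair $(\bX,\X)$?
\end{qst}

\end{document}
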